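\documentclass[12pt,oneside]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\posort}{{\sc Poset Sorting}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\E}{\mathbb{E}}

\title{An Optimal Algorithm for Poset Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In {\em poset sorting}, an unknown partial order on $n$ elements, of width at most $w$, has to be determined by comparing pairs of elements. It is known that $\Theta(n(w+\log n))$ comparisons are necessary and sufficient, but the algorithm behind the upper bound takes exponential time.

We present a deterministic polynomial-time algorithm that makes at most $\log n!+20wn$ comparisons. We then use it to obtain a randomized algorithm that makes $\log n!+O(wn)$ comparisons and runs in $O(n(w+\log n))$ time, both in expectation. Its output is always correct, occupies $O(wn)$ words, and gives the relation between any two elements in constant time. This running time is optimal, which answers a question of Daskalakis, Karp, Mossel, Riesenfeld and Verbin (SIAM J.\ Comput.\ 40, 2011).

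The deterministic algorithm parallels an idea from the work of Cardinal, Fiorini, Joret, Jungers and Munro on partial order production: an intractable count can be replaced by the entropy of a simple, greedily chosen model.
\end{abstract}

\section{Introduction}

This paper is about the \posort\ problem:\smallskip

{\it Let $P=(V,\preceq)$ be an unknown partial order on a known set $V$ of $n$ elements. Given an integer $w\le n$ such that every antichain of $P$ has at most $w$ elements, determine $P$ using comparisons. A comparison of two elements $x,y$ reveals whether $x\prec y$, $y\prec x$, or neither.}\smallskip

For $w=1$ this is ordinary sorting. When $P$ is a weak order, that is, a stack of antichains, it amounts to sorting a multiset. When $P$ is the reachability order of an acyclic network, it amounts to recovering all reachabilities from a few tests.

An algorithm is judged by its number of comparisons and by its total running time. Writing down all relations would take quadratic time, so the required output is an {\em index\/} of $P$: a data structure of $O(wn)$ words that decides whether $x\preceq y$ in constant worst-case time, without further comparisons. For example, $V$ can be partitioned into $w$ chains by Dilworth's theorem, and it suffices to record how many elements of each chain lie below each element. This is the {\sc ChainMerge} structure of~\cite{DKMRV}. It can be built in $O(wn)$ time once the chains are known.

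We use a RAM with words of $\Theta(\log n)$ bits, on which a comparison or the drawing of a uniform random integer takes unit time. Randomized algorithms are required to be always correct, and expectations are over their random choices. Logarithms are binary.

\paragraph{Lower bounds}
On total orders a comparison has only two possible outcomes, so $\log n!$ comparisons are needed. Counting the posets of width at most $w$, as Brightwell and Goodall did~\cite{BG96}, shows that the width matters as well.

\begin{theorem}[see \cite{DKMRV}]
\label{th-lb}
Every deterministic or randomized algorithm for \posort\ makes $\Omega(n(w+\log n))$ comparisons in expectation on some input.
\end{theorem}

A direct proof, valid for all $w\le n$, is contained in Section~\ref{sec-tight}.

\paragraph{History of the problem and our results}
Faigle and Tur\'an~\cite{FT88} introduced the problem in the 1980s and solved it with $O(wn\log n)$ comparisons. Two decades later, Daskalakis, Karp, Mossel, Riesenfeld and Verbin~\cite{DKMRV} gave two algorithms. The first, {\sc EntropySort}, makes at most $2n\log n+8wn+2w\log w$ comparisons. It chooses them by counting the posets of width at most $w$ that agree with the answers so far, and no polynomial-time implementation is known. The second, {\sc Poset-Mergesort}, makes $O(wn\log(2n/w))$ comparisons and returns an index in time $O(w^2n\log(2n/w))$. The authors asked whether the bound of Theorem~\ref{th-lb} can be attained in total time, and named the total complexity of sorting among their most significant open problems. To our knowledge, it has remained open even whether the optimal number of comparisons can be attained in polynomial time.

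We answer both questions positively.
\begin{itemize}
\item A deterministic polynomial-time algorithm makes at most $\log n!+20wn$ comparisons (Theorem~\ref{th-poly}).
\item A randomized algorithm makes $\log n!+O(wn)$ comparisons and takes $O(n(w+\log n))$ time, both in expectation (Theorem~\ref{th-main}).
\end{itemize}
Thus the randomized time complexity of \posort\ is $\Theta(n(w+\log n))$ for all $n$ and $w$. Compared with {\sc EntropySort}, the coefficient of $n\log n$ drops from $2$ to the optimal value $1$, while our coefficient of $wn$ is larger. We do not obtain the optimal running time deterministically.

\paragraph{Ideas behind the algorithms}
Cardinal, Fiorini, Joret, Jungers and Munro~\cite{CFJJM} met a similar obstacle in partial order production, where the relevant count is the number of linear extensions. Building on Kahn and Kim~\cite{KK95}, they replaced the count by an entropy, and the poset by a simpler object found greedily. The loss in entropy is small because the greedy costs within any one stable set, once sorted, are dominated by a harmonic sequence.

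Our approach to an unknown poset is similar in spirit. In place of counting posets, we predict that a new element will relate to the old ones roughly as some old element does. These predictions form a mixture of product distributions, with which it is easy to compute. The number of bits paid for an element is governed by its nearest old element. Within any one chain, these greedy distances are again dominated by a harmonic sequence, and the total comes to $\log n!+O(wn)$ bits.

To reach the optimal time, we run the resulting algorithm only on very small sets, at the bottom of a recursion that finds a linear extension. We then show that a linear extension can be turned into an index in $O(wn)$ expected time. Here too, each element is handled by correcting the answer found for a greedily chosen earlier element.

\paragraph{Neighboring problems}
Daskalakis {\it et al.}~\cite{DKMRV} already showed that a linear extension can be found in $O(n(w+\log n))$ expected time. Our version of that step serves only to obtain the leading coefficient $1$. They also studied selection, for which see the recent work of Fan, Zou, Gao and Wang~\cite{FZGW}. Roychoudhury and Yadav~\cite{RY22} considered sorting when the poset is a tree.

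In {\em generalized sorting}, only the edges of a given graph may be compared. For total orders, $O(n\log n)$ expected comparisons are now known to suffice~\cite{DM26}. Jiang, Wang, Zhang and Zhang~\cite{JWZZ} studied the version for posets. The plan of first finding a linear extension and then recovering the poset appears in their work, which bounds comparisons up to polylogarithmic factors.

\paragraph{Outline}
Section~\ref{sec-entropy} defines the predictions and bounds their entropy. Section~\ref{sec-poly} derives the deterministic algorithm, and Section~\ref{sec-fast} the randomized one. In Section~\ref{sec-tight} we show that the additive term $O(wn)$ also has the right order, unless $w=O(\log\log n)$.

\section{Entropy of Greedy Predictions}
\label{sec-entropy}

For $x\in V$, let
$$
D(x):=\{z\in V: z\preceq x\},\qquad U(x):=\{z\in V: x\preceq z\},\qquad h(x):=|D(x)|-|U(x)|.
$$
Define $\dist(x,y):=|D(x)\triangle D(y)|+|U(x)\triangle U(y)|$. We have $|h(x)|<n$ and $\dist(x,y)\le 2n$. If $x\preceq y$, then $D(x)\subseteq D(y)$ and $U(y)\subseteq U(x)$, so
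\begin{equation}
\label{eq-line}
\dist(x,y)=|D(y)\setminus D(x)|+|U(x)\setminus U(y)|=h(y)-h(x).
\end{equation}

Let $x_1,\dots,x_n$ be any enumeration of $V$. For each $t\in\{1,\dots,n-1\}$, take any partition of $\{x_1,\dots,x_t\}$ into chains $C_1,\dots,C_w$, some possibly empty. The partitions for different $t$ need not be related. The {\em profile\/} of $x\in V$ at time $t$ is the vector $a^t(x)\in\mathbb Z^{2w}$ given by
$$
a^t_j(x):=|D(x)\cap C_j|,\qquad a^t_{w+j}(x):=|U(x)\cap C_j|\qquad(1\le j\le w).
$$
The set $D(x)\cap C_j$ is an initial segment of $C_j$, and $U(x)\cap C_j$ is a final segment. Hence the profile determines the relations between $x$ and $x_1,\dots,x_t$. Also,
\begin{equation}
\label{eq-l1}
\|a^t(x)-a^t(y)\|_1\le\dist(x,y).
\end{equation}

For $r\in\mathbb Z$ put $\kappa(r):=\frac{1}{3(1+|r|)^2}$, so that $\sum_r\kappa(r)=(\pi^2/3-1)/3<1$. Our prediction for the profile of $x_{t+1}$ is the measure
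\begin{equation}
\label{eq-mu}
\mu_t(b):=\frac1t\sum_{s=1}^t\ \prod_{j=1}^{2w}\kappa\big(b_j-a^t_j(x_s)\big)\qquad(b\in\mathbb Z^{2w}),
\end{equation}
of total mass less than $1$. It depends only on the relations among $x_1,\dots,x_t$ and on the chosen chains. We call $\sum_t\log(1/\mu_t(a^t(x_{t+1})))$ the {\em entropy\/} of the predictions on $P$. It is the length of the description of $P$ that they provide.

\begin{theorem}
\label{th-entropy}
For every poset of width at most $w$, every enumeration and every choice of chain partitions,
$$
\sum_{t=1}^{n-1}\log\frac1{\mu_t(a^t(x_{t+1}))}\le\log n!+16wn .
$$
\end{theorem}

The proof rests on the following lemma. It plays the role of the harmonic estimate for greedy colorings in~\cite[Theorem~2]{CFJJM}. Estimates of this type are also familiar from greedy on-line Steiner trees~\cite{IW91}.

\begin{lemma}
\label{lem-greedy}
Let $g_1:=2n$, and $g_t:=\min_{s<t}\dist(x_s,x_t)$ for $t\ge2$. Then
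$$
\sum_{t=1}^n\log\Big(1+\frac{g_t}{2w}\Big)\le 3n .
$$
\end{lemma}
\begin{proof}
Let $0<\gamma\le2n$. The elements $x_t$ with $g_t\ge\gamma$ are pairwise at distance at least $\gamma$. By~\eqref{eq-line}, a chain of $P$ contains at most $1+2n/\gamma\le 4n/\gamma$ of them. Since $w$ chains cover $V$, there are at most $4wn/\gamma$ of them in all. Therefore the $i$th largest of $g_1,\dots,g_n$ is at most $4wn/i$, and the sum is at most
$$
\sum_{i=1}^n\log\frac{i+2n}{i}=\log\binom{3n}{n}\le3n. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-entropy}]
In~\eqref{eq-mu}, keep only the term of an element $x_s$ nearest to $x_{t+1}$. Using the concavity of the logarithm and~\eqref{eq-l1}, we get
\begin{align*}
\log\frac1{\mu_t(a^t(x_{t+1}))}
&\le\log t+2w\log3+2\sum_{j=1}^{2w}\log\big(1+|a^t_j(x_{t+1})-a^t_j(x_s)|\big)\\
&\le\log t+4w+4w\log\Big(1+\frac{g_{t+1}}{2w}\Big).
\end{align*}
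Now sum over $t$ and apply Lemma~\ref{lem-greedy}.
\end{proof}

\section{A Polynomial Algorithm for Poset Sorting}
\label{sec-poly}

Like Faigle and Tur\'an~\cite{FT88}, we insert the elements one at a time by searching in each chain. Like {\sc EntropySort}, we bias the searches. The difference is that our weights come from $\mu_t$. We use the classical search of Gilbert and Moore.

\begin{lemma}[\cite{GM59}]
\label{lem-search}
Let $p_0,\dots,p_k$ be positive numbers with sum at most $1$. There is a decision tree with questions ``is $i\ge r$?'' that identifies every $i\in\{0,\dots,k\}$ after at most $\log(1/p_i)+2$ questions. It can be built with $O(\sum_i(1+\log(1/p_i)))$ arithmetic operations.
\end{lemma}
\begin{proof}
Lay intervals of lengths $p_0,\dots,p_k$ side by side in $[0,1]$ and mark their midpoints. Bisect $[0,1]$ repeatedly, asking which half contains the mark of $i$, until only one mark remains. Every other mark is more than $p_i/2$ away from that of $i$, so $\lceil\log(1/p_i)\rceil+1$ bisections suffice. In building the tree, each mark is handled once per bisection in which it takes part.
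\end{proof}

\begin{theorem}
\label{th-poly}
\posort\ can be solved deterministically in polynomial time with at most $\log n!+20wn$ comparisons.
\end{theorem}
\begin{proof}
Suppose that the order on $\{x_1,\dots,x_t\}$ is known. Compute a partition of it into $w$ chains by bipartite matching~\cite{F56}, and compute the profiles of $x_1,\dots,x_t$. This needs no comparisons. For $0\le j\le2w$, let
$$
M_j(b_1,\dots,b_j):=\frac1t\sum_{s=1}^t\ \prod_{i=1}^{j}\kappa\big(b_i-a^t_i(x_s)\big).
$$
Thus $M_0=1$ and $M_{2w}=\mu_t$.

We find the coordinates of $b:=a^t(x_{t+1})$ in order. Knowing $b_1,\dots,b_{j-1}$, we apply Lemma~\ref{lem-search} to the possible values $r$ of $b_j$, with
$$
p_r:=\frac{M_j(b_1,\dots,b_{j-1},r)}{M_{j-1}(b_1,\dots,b_{j-1})}.
$$
These numbers are positive, and their sum is at most $1$ because $\sum_r\kappa(r)<1$. The question ``is $b_j\ge r$?'' costs one comparison. We compare $x_{t+1}$ with the $r$th smallest element of $C_j$ if $j\le w$, and with the $r$th largest element of $C_{j-w}$ otherwise.

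The costs of the $2w$ searches telescope to at most $\log(1/\mu_t(b))+4w$. Theorem~\ref{th-entropy} then gives the total.

Each value of $M_j$ that we use is a rational number whose denominator divides $t\,(3\,(n!)^2)^{2w}$, so all calculations can be done exactly in polynomial time. At the end, {\sc ChainMerge} is built from the known relations.
\end{proof}

\section{An Algorithm with Optimal Running Time}
\label{sec-fast}

The algorithm has three stages. The first finds a linear extension of $P$. The second describes all the sets $D(x)$ and $U(x)$ by $O(wn)$ intervals. The third converts the intervals into an index.

\paragraph{Finding a linear extension}
We adapt sample sort~\cite{FM70}. Each recursive call splits its set into layers, at a cost given by the entropy of the layer sizes.

\begin{lemma}
\label{lem-extension}
A linear extension of $P$ can be found with $n\log n+O(wn)$ expected comparisons, in $O(n(w+\log n))$ expected time.
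\end{lemma}
\begin{proof}
Assume $n\ge2$. Let $\varphi(m):=3\log^2m$ and $\tau:=\varphi(\varphi(n))$. We describe a call on a nonempty set $S$ of $m$ elements.

If $m\le\tau$, we apply Theorem~\ref{th-poly} with the width bound $\min(w,m)$ and list $S$ in a topological order. This takes at most $m\log m+20wm$ comparisons. The time is $m\,\tau^{O(1)}=O(m\log n)$.

If $m>\tau$, let $s:=\lceil m/\log m\rceil$ and proceed as follows.
\begin{enumerate}
\item Draw $s$ elements of $S$ uniformly and independently. Scan them, adding each new element to an initially empty chain if it is comparable with all current members. With a balanced search tree, each test and insertion takes $O(\log m)$ time. Let $c_1\prec\dots\prec c_k$ be the final chain. Let $c_0$ and $c_{k+1}$ be formal elements below and above everything.
\item For $1\le i\le k+1$, define the layer $S_i:=\{x\in S: c_{i-1}\prec x,\ c_i\not\prec x\}$, and let $m_i:=|S_i|$. Draw a second sample of $s$ elements in the same way, and find their layers by binary search. Let $X_i$ be the number that fall in $S_i$. Then find the layer of every element of $S$ by Lemma~\ref{lem-search}, with $p_i:=(1+X_i)/(2s+1)$.
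\item With one more comparison per element, split $S_i\setminus\{c_i\}$ into the set $A_i$ of elements below $c_i$ and the set $B_i$ of elements incomparable with $c_i$. Order these sets recursively, and output
$$
A_1,\,c_1,\,B_1,\ A_2,\,c_2,\,B_2,\ \dots,\ A_k,\,c_k,\,B_k,\ A_{k+1}.
$$
\end{enumerate}
If $x\prec y$, the layer of $x$ is not after that of $y$. Moreover, no element of $B_i$ is below an element of $A_i\cup\{c_i\}$. So the output is a linear extension.

Fix the first sample. Then $X_i$ is binomial with parameters $s$ and $m_i/m$. For $m_i>0$ this gives $\E[1/(1+X_i)]\le m/((s+1)m_i)$, and hence $\E\log(1/p_i)\le\log(m/m_i)+1$ by Jensen's inequality. Apart from the $m$ weighted searches and the recursion, the call takes $O(m+s\log m)=O(m)$ time. Its expected number of comparisons is therefore covered by charging $\log(m/m_i)+O(1)$ to each element of $S_i$. Its expected time is at most a constant times the charges.

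Follow one element $x$ through the recursion, and let $N_x$ be the number of calls that contain it. If $x\in S_i$, the next such call has at most $m_i$ elements. The charges to $x$, including $\log m+20w$ in a final small call, thus telescope to at most
$$
\log n+20w+O(N_x).
$$
It remains to show that $\E N_x=O(w)$.

The width of $B_i$ is smaller than that of $S$, since $c_i$ extends every antichain of $B_i$. So $x$ moves to a set $B_i$ fewer than $w$ times.

Say that a call is {\em bad\/} if $|A_i|>\varphi(m)$ for some $i$. The set $A_i=\{y\in S:c_{i-1}\prec y\prec c_i\}$ contains no element of the first sample, as such an element would have joined the chain. There are at most $(m+1)^2$ sets of the form $\{y\in S:a\prec y\prec b\}$, where $a$ and $b$ are in $S$ or formal. One with more than $\varphi(m)$ elements is missed by the sample with probability at most $e^{-s\varphi(m)/m}\le m^{-4}$. Given the past, a call of size $m$ is therefore bad with probability at most $4/m^2$. The calls containing $x$ have distinct sizes, so the expected number of bad ones is $O(1)$.

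Finally, once $x$ has moved twice to a set $A_i$ in calls that are not bad, its set has size at most $\tau$. Hence $\E N_x\le w+O(1)$.
\end{proof}

\paragraph{Greedy trees}
The second stage will also be applied to subposets. Accordingly, up to the end of Lemma~\ref{lem-intervals}, let $V=\{1,\dots,m\}$ be any poset of width at most $w$, numbered along a linear extension. Add a formal least element $0$, with $U(0):=V$ and $D(0):=\varnothing$.

We use the following observation twice. Partition a set $Z\subseteq V$ into at most $w$ chains. Let $\pi(z)$ be the predecessor of $z$ in its chain, or $0$ if there is none. For every $f:Z\cup\{0\}\to[0,M]$, telescoping along the chains gives
\begin{equation}
\label{eq-telescope}
\sum_{z\in Z}\big(f(z)-f(\pi(z))\big)\le wM .
\end{equation}
These chains occur only in the analysis.

A {\em tree on $Z$\/} is an ordered tree with node set $Z\cup\{0\}$ and root $0$, in which the parent $p(z)$ of each $z\in Z$ satisfies $p(z)\prec z$. The {\em frontier\/} of $x\in V\cup\{0\}$ is
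$$
F(x):=\{z\in Z: p(z)\preceq x,\ z\not\preceq x\}.
$$
The set $Z\setminus D(x)$ is the disjoint union of the subtrees rooted at the members of $F(x)$. The {\em cost\/} of the tree is
\begin{equation}
\label{eq-cost}
\sum_{x\in V}|F(x)|=\sum_{z\in Z}|U(p(z))\setminus U(z)| .
\end{equation}
Trees of small cost resemble the spanning trees of low crossing number used in range searching~\cite{CW89}. The encoding of a poset by intervals of a tree traversal goes back to~\cite{ABJ89}.

\begin{lemma}
\label{lem-sweep}
Given a tree on $Z$ of cost $K$, we can compute $d(x):=|D(x)\cap Z|$ and the list $F(x)$, in preorder, for all $x\in V$ in total time $O(wm+K)$.
\end{lemma}
\begin{proof}
We have $d(0)=0$, and $F(0)$ is the list of children of the root. We treat $x=1,\dots,m$ in turn.

Suppose that we know some $y\prec x$, possibly $y=0$. To {\em visit\/} a node $z$, test whether $z\preceq x$. If so, visit its children in order; if not, append $z$ to the output list. To {\em update from $y$}, visit the members of $F(y)$ in order.

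The nodes visited are exactly those $z\in Z$ with $z\not\preceq y$ and $p(z)\preceq x$. Every visited node clearly has these properties. Conversely, let $z$ have them. The first node on the path from the root to $z$ that is not $\preceq y$ belongs to $F(y)$, and all proper ancestors of $z$ are $\preceq x$, so $z$ is reached. It follows that the nodes passing the test form $(D(x)\setminus D(y))\cap Z$, and that those failing it form $F(x)$, in preorder. The update thus yields $d(x)$ and $F(x)$ after exactly $d(x)-d(y)+|F(x)|$ tests.

To choose $y$, we try the budgets $b=1,2,4,\dots$ in turn. For each $b$, compare $x$ with those of $x-1,\dots,x-b$ that are positive. Among $0$ and the elements found below $x$, take $y$ with $d(y)$ maximum. Update from $y$, giving up if more than $b$ tests are needed. As lists are read only as far as needed, this attempt takes $O(b)$ time.

Let $\pi$ come from a partition of $V$ into at most $w$ chains. If $b\ge x-\pi(x)$, then $d(y)\ge d(\pi(x))$. So the attempt succeeds whenever
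$$
b\ \ge\ \big(x-\pi(x)\big)+\big(d(x)-d(\pi(x))\big)+|F(x)| .
$$
The time spent on $x$ is at most a constant times the right-hand side. By~\eqref{eq-telescope}, these quantities sum to at most $2wm+K$.
\end{proof}

By~\eqref{eq-cost} and~\eqref{eq-telescope}, the choice $p=\pi$ gives a tree of cost at most $wm$. To find a comparable tree without knowing the chains, we estimate the numbers $|U(z)|$ from a sample.

For $q\prec z$, where $q=0$ is allowed, write $L(q,z):=U(q)\setminus U(z)$. Given $R\subseteq V$, call the pair $(q,z)$ {\em misleading\/} if
$$
|L(q,z)|>4\big(z-q+|L(q,z)\cap R|\big).
$$
Let $\err(R)$ be the sum of $|L(q,z)|$ over all misleading pairs.

\begin{lemma}
\label{lem-tree}
Let $R\subseteq Z\subseteq V$. Given the numbers $|U(z)\cap R|$ for $z\in Z$, we can find in time $O(wm)$ a tree on $Z$ of cost at most $8wm+\err(R)$. If $R$ contains each element of $V$ independently with probability $1/2$, then $\E\,\err(R)=O(m)$.
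\end{lemma}
\begin{proof}
For $z\in Z\cup\{0\}$, let $f(z):=z+|R|-|U(z)\cap R|\in[0,2m]$. For $q\prec z$ in $Z\cup\{0\}$,
\begin{equation}
\label{eq-f}
f(z)-f(q)=z-q+|L(q,z)\cap R| .
\end{equation}
Let $p(z)$ be an element $q\prec z$ of $Z\cup\{0\}$ minimizing this difference, and let $g(z)$ be the minimum. Since $\pi(z)$ is a candidate, \eqref{eq-telescope} gives $\sum_{z\in Z} g(z)\le2wm$.

To find $p(z)$, start with the candidate $0$ and examine $q=z-1,z-2,\dots,1$. Stop as soon as $z-q$ is at least the best difference found so far. By~\eqref{eq-f}, no later candidate is better, and at most $g(z)$ elements are examined. The total time is $O(wm)$.

If $(p(z),z)$ is not misleading, then $|L(p(z),z)|\le4g(z)$. Together with~\eqref{eq-cost}, this bounds the cost.

Now let $R$ be random. A pair with $|L(q,z)|=k$ can be misleading only if $k>4(z-q)$ and $|L(q,z)\cap R|<k/4$. By Hoeffding's inequality, the latter event has probability at most $e^{-k/8}$. For each $z$ and each $j\ge1$ there is at most one pair with $z-q=j$. Hence
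$$
\E\,\err(R)\le m\sum_{j\ge1}\ \sum_{k>4j}k\,e^{-k/8}=O(m). \qedhere
$$
\end{proof}

Together, the two lemmas turn counts of elements above into counts of elements below. Applied to the dual poset, with the numbering reversed, they do the opposite. We now alternate between the two.

An {\em interval description\/} of the sets $D(x)$ consists of an ordering of $V$ and, for each $x$, the sorted list of the maximal intervals of that ordering contained in $D(x)$. For the sets $U(x)$ the definition is the same, and the ordering may be different.

\begin{lemma}
\label{lem-intervals}
Given a linear extension, the following can be computed in expected time $O(wm)$: the numbers $|D(x)|$ and $|U(x)|$, interval descriptions of the sets $D(x)$ and of the sets $U(x)$, and an acyclic digraph on $V$ whose reachability order is $\preceq$. In particular, their total expected size is $O(wm)$.
\end{lemma}
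\begin{proof}
The following procedure computes $|D(x)|$ for all $x$. It returns at once if $V$ is empty.
\begin{enumerate}
\item Put each element in $R$ independently with probability $1/2$. Call the procedure on $R$, with the inherited linear extension. This gives $|D(z)\cap R|$ for all $z\in R$.
\item Apply Lemmas~\ref{lem-tree} and~\ref{lem-sweep} to the dual poset, with $Z=R$. This gives $|U(x)\cap R|$ for all $x\in V$.
\item Apply the same lemmas to the poset itself, with $Z=V$. This gives a tree on $V$, and $|D(x)|$ and $F(x)$ for all $x\in V$.
\end{enumerate}
Excluding the recursive call, the expected time is $O(wm)$. The expected size of the set at depth $i$ of the recursion is $m/2^i$, so the total expected time is also $O(wm)$.

Consider the tree of the last step of the outermost call. Its subtrees are intervals of the preorder, so $F(x)$ yields a description of $D(x)$ by at most $|F(x)|+1$ intervals.

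For the digraph, suppose that the successful update for $x$ in this step started from $y$. Draw an arc to $x$ from $y$, unless $y=0$, and from each $z\ne x$ that passed its test. The set $D(x)$ consists of $D(y)$ and the nodes that passed. By induction on $x$, it is the set of elements from which $x$ can be reached.

The sets $U(x)$ are handled by running the procedure on the dual poset.
\end{proof}

\paragraph{Constant-time look-ups}
At this point $P$ is determined, and a relation can be looked up by binary search among intervals. To remove the search, we reduce each look-up to one in a much smaller subposet, where slower algorithms are affordable. We use three known results.
\begin{itemize}
\item[(a)] A static dictionary with $N$ entries of $O(1)$ words can be built in $O(N)$ expected time and $O(N)$ space, with constant worst-case access time~\cite{FKS84}.
\item[(b)] Given an acyclic digraph with $N$ vertices and $M$ arcs, a minimum chain cover of its reachability order can be found with high probability in time $(M+N^{3/2})\log^{O(1)}N$~\cite{KP22}.
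\item[(c)] {\sc Poset-Mergesort} builds an index of a poset with $N$ elements and width at most $w$ in time $O(w^2N\log(2N))$~\cite{DKMRV}.
\end{itemize}
When using (b), we delete repeated elements, check by comparisons that the result is a partition into at most $w$ chains, and try again if it is not. The same bound then holds for the expected time, and there is no error.

\begin{lemma}
\label{lem-index}
Given a linear extension of $P$, an index of $P$ can be built in expected time $O(wn)$.
\end{lemma}
\begin{proof}
Let $X$ be a subposet of $P$, and take $D$, $U$ and $h$ relative to $X$. Consider two partitions $\mathcal A$ and $\mathcal B$ of $X$ into groups, with a representative in each group. Let $X'$ be the set of all representatives. A set {\em cuts\/} a group if it contains some but not all of its elements.

Suppose that a dictionary holds an entry for every pair $(x,A)$ such that $D(x)$ cuts $A\in\mathcal A$, and that the entry decides membership in $D(x)\cap A$ in constant time. Suppose the same for the sets $U(z)$ and the groups of $\mathcal B$. A look-up ``is $z\preceq x$?'' is then handled as follows. If $D(x)$ cuts the $\mathcal A$-group of $z$, the dictionary gives the answer. Otherwise we may replace $z$ by the representative $z'$ of that group. If $U(z')$ cuts the $\mathcal B$-group of $x$, the dictionary again gives the answer. Otherwise we may replace $x$ by its representative. In constant time, the look-up is thus answered or reduced to a look-up in $X'$. We use this reduction with two kinds of groups.

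\smallskip\noindent{\em Small groups.}
Apply Lemma~\ref{lem-intervals} to $X$. Split the ordering for the sets $D(x)$ into consecutive groups of $\lceil\log n\rceil$ elements, the last possibly smaller, to form $\mathcal A$. Form $\mathcal B$ in the same way from the ordering for the sets $U(x)$. If $D(x)$ cuts $A$, then every interval of $D(x)$ that meets $A$ has an endpoint in $A$. So we can list the cut groups, and compute the bit vectors of the sets $D(x)\cap A$, with $O(1)$ word operations per interval. The same holds for $\mathcal B$. By (a), the reduction takes $O(w|X|)$ expected time, and $|X'|\le2\lceil|X|/\log n\rceil$.

Starting from $P$, we perform this reduction $c$ times, where $c$ is an absolute constant chosen below. We are left with a subposet $X$ of $m=O(n/\log^cn)$ elements.

\smallskip\noindent{\em Chains.}
Apply Lemma~\ref{lem-intervals} to this $X$. If $m\le w^2$, then $m^{3/2}\le wm$. In that case (b) partitions $X$ into at most $w$ chains in expected time $wm\log^{O(1)}n$, and {\sc ChainMerge} completes the index.

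Suppose that $m>w^2$. Sort $X$ by $h$, breaking ties arbitrarily, and let $r(x)$ be the rank of $x$. Put $f(x):=r(x)+h(x)+m$. This function is injective and takes integer values in $[1,3m]$. By~\eqref{eq-line},
\begin{equation}
\label{eq-block}
x\prec y\quad\Longrightarrow\quad 0<h(y)-h(x)<f(y)-f(x).
\end{equation}
Divide $X$ into blocks according to the value of $\lceil f(x)/w^2\rceil$. There are at most $4m/w^2$ blocks, each of at most $w^2$ elements.

By~\eqref{eq-block}, a path of the digraph whose ends lie in one block stays in that block. So the order on a block is the reachability order of the induced subgraph. Use (b) to partition each block into at most $w$ chains. A block of $N$ elements has $N^{3/2}\le wN$, so the total expected time is $wm\log^{O(1)}n$. Let both $\mathcal A$ and $\mathcal B$ consist of these chains. There are at most $4m/w$ of them.

A chain with least element $a$ and greatest element $b$ is cut by $D(x)$ exactly when $x\in U(a)\setminus U(b)$, and by $U(z)$ exactly when $z\in D(b)\setminus D(a)$. By~\eqref{eq-line} and~\eqref{eq-block}, it is cut $h(b)-h(a)<w^2$ times. Hence there are at most $4wm$ cuts in all. We list them by merging the interval lists of $a$ and $b$ for each chain, in total expected time $O(wm)$. For each cut, a binary search finds the position at which the chain is divided, and this position is the dictionary entry. Each element also stores its position in its own chain. Finally, (c) gives an index for the at most $4m/w$ representatives in time $O(wm\log n)$.

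\smallskip
In both cases, the work after the small-group reductions takes expected time $O(wm\log^{c}n)$ for some absolute constant $c$. With this choice of $c$, the total expected time is $O(wn)$. A look-up passes through at most $c+1$ reductions, so it takes constant time. To make the size $O(wn)$ in every run, we restart the construction whenever it exceeds twice the bound on its expected time.
\end{proof}

\paragraph{The algorithm and its complexity}
The algorithm consists of Lemma~\ref{lem-extension} followed by Lemma~\ref{lem-index}.

\begin{theorem}
\label{th-main}
\posort\ can be solved by a randomized algorithm that is always correct, makes $\log n!+O(wn)$ comparisons in expectation, and runs in expected time $O(n(w+\log n))$.
\end{theorem}
\begin{proof}
The two lemmas give the time bound. The first makes $n\log n+O(wn)$ expected comparisons, and $n\log n\le\log n!+n\log e$. The second makes $O(wn)$ expected comparisons, since this bounds its expected running time.
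\end{proof}

Unlike {\sc Poset-Mergesort}, this algorithm does not return a minimum chain partition as a by-product. Finding one includes maximum bipartite matching as a special case. If wanted, it can be computed from the digraph of Lemma~\ref{lem-intervals} in $(wn)^{1+o(1)}$ further time, with high probability, by the algorithm of C\'aceres~\cite{C23}.

\section{Tightness}
\label{sec-tight}

By Theorem~\ref{th-lb}, the running time in Theorem~\ref{th-main} is optimal. For $w=o(\log n)$, our two algorithms also make the optimal number of comparisons up to a factor $1+o(1)$. In that range one might hope to reduce the additive term $O(wn)$. The next theorem rules this out, except possibly for very small $w$. Its proof is a counting argument of the kind used for multiset sorting by Munro and Spira~\cite{MS76}.

\begin{theorem}
\label{th-tight}
Let $n\ge4$ and $1\le w\le n$. Every deterministic or randomized algorithm for \posort\ makes, on some input, at least
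$$
\frac{(w-1)n}{4}+\max\big\{0,\ \log n!-n\log w-n\log\log n-2n\big\}
$$
comparisons in expectation.
\end{theorem}
\begin{proof}
Let $\mathcal W$ be the set of weak orders on $V$ with $\lfloor n/w\rfloor$ layers of size $w$, followed by one layer holding any remaining elements. Then $|\mathcal W|\ge n!/w^n$. By fixing the random choices, it suffices to bound the average cost over $\mathcal W$ of a deterministic algorithm.

On input $W\in\mathcal W$, the algorithm must compare every two elements $x,y$ of the same layer. Otherwise, adding the single relation $x\prec y$ would give another poset of width at most $w$ that agrees with all the answers. So there are at least $\lfloor n/w\rfloor\binom w2\ge(w-1)n/4$ answers ``incomparable''.

Let $c(W)$ be the number of other answers, and let $\bar c$ be its average. Put $\lambda:=1/\log n\le1/2$, and run the algorithm against the following random oracle. If the two elements are already joined by a path of ``incomparable'' answers, it answers ``incomparable''. Otherwise it gives that answer with probability $\lambda$, and each other answer with probability $(1-\lambda)/2$.

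In a weak order the forced answers are correct, and the unforced ``incomparable'' answers form a forest. The oracle therefore reproduces the run on $W$ with probability at least $\lambda^n((1-\lambda)/2)^{c(W)}$. Different inputs have different runs, so these probabilities sum to at most $1$. By the concavity of the logarithm,
$$
\log|\mathcal W|\le n\log\frac1\lambda+\bar c\,\log\frac2{1-\lambda}\le n\log\log n+(1+2\lambda)\,\bar c .
$$
Let $A:=\log|\mathcal W|-n\log\log n$, so that $A\le n\log n$. If $A\ge0$, then $\bar c\ge A/(1+2\lambda)\ge A-2\lambda A\ge A-2n$. In all cases $\bar c\ge\max\{0,A-2n\}$, and adding the two kinds of answers completes the proof.
\end{proof}

The first term, together with the bound $\log n!$, proves Theorem~\ref{th-lb}. Moreover, for large $n$ and $w\ge8\log\log n$, Theorems~\ref{th-poly} and~\ref{th-tight} show that the optimal number of comparisons is $\log n!+\Theta(wn)$, with or without randomization.

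\begin{thebibliography}{99}

\bibitem{ABJ89}
R.~Agrawal, A.~Borgida, and H.~V. Jagadish.
Efficient management of transitive relationships in large data and knowledge bases.
In {\em Proc. SIGMOD}, 1989.

\bibitem{BG96}
G.~Brightwell and S.~Goodall.
The number of partial orders of fixed width.
{\em Order}, 13, 1996.

\bibitem{C23}
M.~C\'aceres.
Minimum chain cover in almost linear time.
In {\em Proc. ICALP}, 2023. arXiv:2305.02166.

\bibitem{CFJJM}
J.~Cardinal, S.~Fiorini, G.~Joret, R.~M. Jungers, and J.~I. Munro.
An efficient algorithm for partial order production.
{\em SIAM J. Comput.}, 39, 2010. arXiv:0811.2572.

\bibitem{CW89}
B.~Chazelle and E.~Welzl.
Quasi-optimal range searching in spaces of finite VC-dimension.
{\em Discrete Comput. Geom.}, 4, 1989.

\bibitem{DM26}
M.~Daliri and L.~Mackey.
Optimal generalized sorting.
arXiv:2612.06291, 2026.

\bibitem{DKMRV}
C.~Daskalakis, R.~M. Karp, E.~Mossel, S.~J. Riesenfeld, and E.~Verbin.
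Sorting and selection in posets.
{\em SIAM J. Comput.}, 40, 2011. arXiv:0707.1532.

\bibitem{FT88}
U.~Faigle and Gy.~Tur\'an.
Sorting and recognition problems for ordered sets.
{\em SIAM J. Comput.}, 17, 1988.

\bibitem{FZGW}
L.~Fan, J.~Zou, J.~Gao, and J.~Wang.
The randomized query complexity of finding minimal elements in bounded-width posets.
arXiv:2608.26981, 2026.

\bibitem{FM70}
W.~D. Frazer and A.~C. McKellar.
Samplesort: a sampling approach to minimal storage tree sorting.
{\em J. ACM}, 17, 1970.

\bibitem{FKS84}
M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi.
Storing a sparse table with $O(1)$ worst case access time.
{\em J. ACM}, 31, 1984.

\bibitem{F56}
D.~R. Fulkerson.
Note on Dilworth's decomposition theorem for partially ordered sets.
{\em Proc. Amer. Math. Soc.}, 7, 1956.

\bibitem{GM59}
E.~N. Gilbert and E.~F. Moore.
Variable-length binary encodings.
{\em Bell System Tech. J.}, 38, 1959.

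\bibitem{IW91}
M.~Imase and B.~M. Waxman.
Dynamic Steiner tree problem.
{\em SIAM J. Discrete Math.}, 4, 1991.

\bibitem{JWZZ}
S.~H.-C. Jiang, W.~Wang, Y.~Zhang, and Y.~Zhang.
Algorithms for the generalized poset sorting problem.
In {\em Proc. ICALP}, 2024. arXiv:2304.01623.

\bibitem{KK95}
J.~Kahn and J.~H. Kim.
Entropy and sorting.
{\em J. Comput. System Sci.}, 51, 1995.

\bibitem{KP22}
S.~Kogan and M.~Parter.
Beating matrix multiplication for $n^{1/3}$-directed shortcuts.
In {\em Proc. ICALP}, 2022.

\bibitem{MS76}
J.~I. Munro and P.~M. Spira.
Sorting and searching in multisets.
{\em SIAM J. Comput.}, 5, 1976.

\bibitem{RY22}
J.~Roychoudhury and J.~Yadav.
Efficient algorithms for sorting in trees.
arXiv:2205.15912, 2022.

\end{thebibliography}

\end{document}
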